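# Transfers for fibrations are unique at every level of coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker proved that refined transfers of smooth bundles exist and are unique up to a unique path class. We prove the corresponding theorem for all fibrations with finite or finitely dominated fibres, and at every level of coherence: for each $0\le n\le\infty$, the space of normalized $n$-coherent transfers is contractible. The case $n=1$ is Becker's statement for fibrations. The case $n=0$ says that naturality, normalization and additivity characterize the fibrewise Becker–Gottlieb transfer on all such fibrations. This answers a question of Klein and Williams and shows that their product axiom is redundant.

## 1. Introduction

### Previous results

The Becker–Gottlieb transfer [BG] is defined for fibrations with finitely dominated fibres. The uniqueness theorems known to me determine it only on manifold bundles.

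* Becker and Schultz [BS] showed that naturality, normalization, a product formula and additivity determine it on fibrations equivalent to bundles of compact topological manifolds.
* Klein and Williams [KW, Theorem A] proved the same for the fibrewise transfer. For general fibrations they determined its image in the stable cohomotopy of the base. They write: "As to whether the axioms characterize the refined transfer for all fibrations with homotopy finite fibers is an interesting open question."
* Raptis and Steimle [RS] proved a coherent uniqueness theorem for transformations out of the cobordism category of smooth bundles with boundary.
* Becker [Be, Theorem 1.5] considered transfers of smooth bundles whose axioms hold by specified paths. He proved that they exist in every homology theory, and that any two are related by a unique compatible system of path classes.

Properties of the transfer do not pass automatically from bundles to fibrations. For example, it respects composition of smooth bundles, but was recently shown not to respect composition of fibrations [LMN, NS].

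### Results

We work with $\infty$-categories, so all limits and colimits are homotopy limits and colimits. Let $\mathcal X$ be either the $\infty$-category of homotopy finite spaces or that of finitely dominated spaces. A *fibration* means a map $E\to B$ with $B$ homotopy finite and all fibres $E_b$ in $\mathcal X$.

Fibrations form an $\infty$-category $\mathrm{Fib}$. A morphism $(B,E)\to(B',E')$ is a map $f:B'\to B$ together with a map $f^*E\to E'$ over $B'$. For a spectrum $F$, put
$$H(B,E)=\lim_{b\in B}\Sigma^\infty_+E_b,\qquad H_F=H\wedge F .$$
The functor $H$ takes values in the $\infty$-category $\mathrm{Sp}^\omega$ of finite spectra. The fibrewise Becker–Gottlieb transfer is a class $t_{BG}(E)\in\pi_0H(B,E)$.

Let $A(B,E)$ be the connective $K$-theory of retractive spaces over $E$ whose fibres over $B$ lie in $\mathcal X$. This is bivariant $A$-theory [Wi]. The retractive space $S^0$ defines a point $1$ of $A(*,*)$.

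An **$n$-coherent transfer** with coefficients in $F$ is a natural transformation $A\to\tau_{\le n}H_F$, where $\tau_{\le\infty}$ is the identity. A *normalization* at $e\in\Omega^\infty F$ is a path from its value on $1$ to $e$.

**Theorem A.** *Let $\Phi:\mathrm{Sp}^\omega\to\mathrm{Sp}$ be additive, that is, preserve finite direct sums. Evaluation on $1$ is an equivalence from the spectrum of natural transformations,*
$$\operatorname{nat}(A,\Phi\circ H)\xrightarrow{\ \simeq\ }\Phi(\mathbb S).$$
*In particular, for every $F$ and every $0\le n\le\infty$, the space of $n$-coherent transfers is $\Omega^\infty\tau_{\le n}F$. The space of those normalized at $e$ is contractible.*

For $n=1$ and $n=0$ this can be stated without $K$-theory. Let $\Pi(B,E)$ be the fundamental groupoid of $\Omega^\infty H_F(B,E)$. It is a Picard groupoid under addition.

An *excision* from a chain of fibrations $E_0\to\dots\to E_q$ over $B$ to a chain $E'_\bullet$ over $B'$ is a map $f:B'\to B$ together with a map $f^*E_\bullet\to E'_\bullet$ whose squares are pushouts. Chains and excisions form an $\infty$-category $\mathrm{Ex}_q$. Below we suppress pushforwards along the maps of a chain.

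**Definition.** A *refined transfer* assigns an object $T(E_0,E_1)\in\Pi(B,E_1)$ to each map $E_0\to E_1$ of fibrations over $B$, together with the following path classes.

* **(I)** A path class $T(\varnothing,*)\to e$, over $B=*$.
* **(II)** For each excision $\phi$, a path class $\phi_*T(E_0,E_1)\to T(E_0',E_1')$. These are compatible with composites and homotopies of excisions, so that they define a point of $\lim_{\mathrm{Ex}_1}\Pi(B,E_1)$.
* **(III)** Path classes $T(E_0,E_2)\to T(E_0,E_1)+T(E_1,E_2)$, compatible with (II) for all excisions in $\mathrm{Ex}_2$.

They are subject to two axioms.

* *Associativity.* The two resulting path classes from $T(E_0,E_3)$ to $T(E_0,E_1)+T(E_1,E_2)+T(E_2,E_3)$ agree.
* *Permutation.* For a pushout $E=E_1\cup_{E_0}E_2$, the resulting path classes from $T(E_0,E)$ to $T(E_0,E_1)+T(E_0,E_2)$ and to $T(E_0,E_2)+T(E_0,E_1)$ differ by the symmetry of $\Pi(B,E)$.

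**Theorem B.** *For every $F$ and $e$, a refined transfer exists. For any two refined transfers $T,\overline T$, there is a unique family of path classes*
$$\Lambda:T(E_0,E_1)\to\overline T(E_0,E_1)$$
*commuting with (I), (II) and (III).*

The definition is the version for fibrations of Becker's I–III, (6.3.2) and (6.3.7). In the fibrewise formulation, his multiplicativity path IV is the case of (II) for a projection $B\times X\to B$. We assume only path-class data, whereas [Be] also assumes higher simplicial coherences.

As in [KW], our transfers are defined on all fibrations. Uniqueness of a rule given only on smooth bundles is a separate statement, for which one still uses [Be].

**Theorem C.** *Let $t$ assign a class $t(E)\in\pi_0H_F(B,E)$ to each fibration. Suppose that $t$ is natural for base change and fibre homotopy equivalences, and that*
$$t(E)=j_{1*}t(E_1)+j_{2*}t(E_2)-j_{0*}t(E_0)\tag{1}$$
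*for each pushout $E=E_1\cup_{E_0}E_2$ over $B$, with structure maps $j_i:E_i\to E$. Then $t=e_*t_{BG}$, where $e=t(*\to *)\in\pi_0F$.*

For $F=\mathbb S$ and $e=1$, this answers the question of Klein and Williams affirmatively, without their product axiom A3.

**Corollary D.** *Let $\tau$ assign a stable homotopy class $\tau(p):B_+\to E_+$ to each fibration $p$. Suppose that $\tau$ is natural for pullback squares, satisfies (1), and satisfies*
$$\tau(\mathrm{id}_*)=\mathrm{id},\qquad \tau(p\times\mathrm{id}_X)=\tau(p)\wedge\mathrm{id}_{X_+}$$
*for finite $X$. Then $\tau$ is the Becker–Gottlieb transfer on every fibration. In particular, no such rule respects composition of fibrations.*

### Method

The case $n=\infty$ follows fairly quickly from Waldhausen's computation of stabilized $A$-theory. The main work is for finite $n$, because $\tau_{\le n}H_F$ does not satisfy Mayer–Vietoris gluing in the base.

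We use two substitutes for gluing. Crossing the base with a circle and suspending the fibre is split injective on $H$; this develops a device of [BS]. Also, natural transformations into $\Phi\circ H$ cannot detect homology equivalences of classifying spaces; this is a parametrized form of Quillen's universal property of the plus construction. These facts reduce the problem to Waldhausen's theorem, whose stable-range form is also used in [KW].

## 2. Notation and quoted results

For a small $\infty$-category $\mathcal Y$, let $\mathrm{Fam}(\mathcal Y)$ be the cocartesian unstraightening of $B\mapsto\mathrm{Fun}(B,\mathcal Y)$, with $B$ ranging contravariantly over finite spaces. Its objects are pairs $(B,Z:B\to\mathcal Y)$, and
$$\mathrm{Map}\big((X,W),(B,Z)\big)\simeq\lim_{b\in B}\operatorname*{colim}_{x\in X}\mathrm{Map}(W_x,Z_b).\tag{2}$$
Thus $\mathrm{Fib}=\mathrm{Fam}(\mathcal X)$. Let $\mathcal X_*$ denote the pointed objects of $\mathcal X$, and put $\mathrm{Fib}_*=\mathrm{Fam}(\mathcal X_*)$.

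For a functor $N$ on $\mathcal Y$, write
$$\Gamma N(B,Z)=\lim_{b\in B}N(Z_b).$$
Since $B$ is finite, $\Gamma$ commutes with filtered colimits of spaces, spectra and $\infty$-categories. Write $\mathrm{Sec}(B,Z)=\lim_BZ_b$ for the space of sections.

For $X\in\mathcal X$, let $\mathcal R(X)$ consist of the retractive spaces $X\to Y\to X$ with $Y\in\mathcal X$. It is functorial in $X$ by pushout, and $A=K(\Gamma\mathcal R)$. Let
$$\mathcal C(X)=\operatorname{colim}\big(\mathcal R(X)\xrightarrow{\Sigma}\mathcal R(X)\xrightarrow{\Sigma}\cdots\big).$$
This is a stable $\infty$-category, and $\mathcal C(*)=\mathrm{Sp}^\omega$. Since $K$ preserves filtered colimits and suspension acts by $-1$ [W1], we have $K\mathcal R\simeq K\mathcal C$ and $A\simeq K(\Gamma\mathcal C)$.

**Waldhausen's theorem.** A functor $P:\mathcal X_*\to\mathrm{Sp}$ splits naturally as $P(*)\oplus\widetilde P$. Its linearization is
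$$\partial P(Z)=\operatorname*{colim}_k\Omega^k\widetilde P(\Sigma^kZ).$$
The unit $\Sigma^\infty_+Z\to K\mathcal R(Z)$ sends a point $z$ to the retractive space $Z\sqcup\{z\}$. Waldhausen [W2] proved that *the unit induces an equivalence on linearizations*. This is also the form quoted in [Be, (17.27)].

**Group completion.** A *monoid* means an $E_\infty$-monoid in spaces. We regard its group completion $M^{gp}$ as a connective spectrum. For a pointed set $J$ with $r$ non-base points, write $M(J)\simeq M^r$ for the value of the associated Segal functor. By [Se],
$$M^{gp}\simeq\operatorname*{colim}_m\Sigma^{-m}\Sigma^\infty|M(S^m_\bullet)|,\tag{3}$$
where $S^m_\bullet$ is the $m$-fold smash power of the simplicial circle.

For a small stable $\infty$-category $\mathcal D$, put $K^\oplus(\mathcal D)=(\mathcal D^\simeq)^{gp}$, using direct sum. Group completion commutes with realizations, and $|(S_\bullet\mathcal D)^\simeq|$ is connected. Hence
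$$|K^\oplus(S_\bullet\mathcal D)|\simeq\Sigma K(\mathcal D).\tag{4}$$
Inclusion of the $1$-skeleton is the suspension of the canonical map $K^\oplus\to K$.

The following description of the fibre of that map is known; compare [RSW, §5]. We recall its derivation because we need its naturality.

**Proposition 2.1.** *There is a functor $\mathrm{mod}$ from small stable $\infty$-categories to the $(2,1)$-category of abelian categories and exact functors, and a natural fibre sequence*
$$K(\mathrm{mod}\,\mathcal D)\to K^\oplus(\mathcal D)\to K(\mathcal D).$$

*Proof.* Consider additive functors $\mathcal D^{op}\to\mathrm{Sp}$, with the pointwise $t$-structure. Let $\mathrm{St}(\mathcal D)$ be the stable subcategory generated by the functors $yM=\tau_{\ge0}\hom(-,M)$. This is the stable envelope of the underlying additive $\infty$-category: exact functors out of it correspond to additive functors out of $\mathcal D$ [Kl]. It has a bounded weight structure with heart $\mathcal D$. The weight theorem ([Fo], [HS, Corollary 8.1.3]) gives $K^\oplus(\mathcal D)\simeq K(\mathrm{St}\,\mathcal D)$.

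For a cofibre sequence $M'\to M\to M''$, the total cofibre of $yM'\to yM\to yM''$ is
$$\operatorname{coker}\big([-,M]\to[-,M'']\big),$$
placed in degree zero. These are exactly the finitely presented additive presheaves on the homotopy category $h\mathcal D$. Since $h\mathcal D$ has weak kernels, they form an abelian subcategory $\mathrm{mod}\,\mathcal D$, closed under extensions and summands [Fr]. They therefore generate a thick subcategory $\mathcal N\subset\mathrm{St}(\mathcal D)$ with a bounded $t$-structure whose heart is $\mathrm{mod}\,\mathcal D$.

An exact functor on $\mathrm{St}(\mathcal D)$ kills $\mathcal N$ precisely when its restriction to $\mathcal D$ is exact. So $\mathrm{St}(\mathcal D)/\mathcal N\simeq\mathcal D$. The localization theorem [HLS, Theorem 6.1] gives a fibre sequence $K(\mathcal N)\to K(\mathrm{St}\,\mathcal D)\to K(\mathcal D)$. The theorem of the heart [Ba] gives $K(\mathrm{mod}\,\mathcal D)\simeq K(\mathcal N)$.

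An exact functor $\mathcal D\to\mathcal D'$ induces a functor on envelopes preserving the total cofibres above. Its restriction to $\mathcal N$ is thus $t$-exact, which proves naturality. ∎

## 3. Local equivalences

In this section we work on $\mathrm{Fib}_*$. Put $\widetilde H=\Gamma\Sigma^\infty$. A *test functor* is a functor $G=\Phi\circ\widetilde H$ with $\Phi$ additive.

Call $Q:\mathrm{Fib}_*\to\mathrm{Sp}$ *null* if $\operatorname{nat}(Q,G)=0$ for every test functor $G$. Shifts of test functors are test functors, so it suffices to check that every map $Q\to G$ is nullhomotopic. A *local equivalence* is a map with null cofibre. Local equivalences satisfy two-out-of-three and are closed under shifts and colimits.

Define
$$\sigma(B,Z)=(B\times S^1,\Sigma Z).$$
Let $\kappa:\mathrm{id}\to\sigma$ consist of the projection $B\times S^1\to B$ and, over $(b,t)$, the map $Z_b\to S^1\wedge Z_b$ given by $z\mapsto t\wedge z$. Using $\kappa_{\sigma^k(B,Z)}$ as transition maps, put
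$$Q^\sigma=\operatorname{colim}(Q\to Q\sigma\to Q\sigma^2\to\cdots).$$

**Lemma 3.1.**

*(a) If $Q(B,*)\to Q(B,Z)$ is always an equivalence, then $Q$ is null.*

*(b) A map $Q_1\to Q_2$ inducing an equivalence $Q_1^\sigma\to Q_2^\sigma$ is a local equivalence.*

*Proof.* (a) Any map $Q\to G$ factors through the functor $(B,Z)\mapsto G(B,*)=0$.

(b) There is a natural equivalence
$$\widetilde H\sigma\simeq\widetilde H\wedge\operatorname{map}(S^1_+,\Sigma^\infty S^1)\simeq\widetilde H\oplus\Sigma\widetilde H.$$
The map $\widetilde H\kappa$ is induced by the collapse $S^1_+\to S^1$, so it is the inclusion of the first summand. Thus $G\to G\sigma$ has a natural retraction. Composing these retractions gives a retraction $G^\sigma\to G$.

Every map $Q\to G$ therefore factors as
$$Q\to Q^\sigma\to G^\sigma\to G.$$
For the cofibre $Q$ of $Q_1\to Q_2$ we have $Q^\sigma=0$, so $Q$ is null. ∎

**Lemma 3.2.** *Let $P\to P'$ be a map of functors $\mathcal X_*\to\mathrm{Sp}$ inducing an equivalence on linearizations. Then $\tau_{\ge0}\Gamma P\to\tau_{\ge0}\Gamma P'$ is a local equivalence.*

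*Proof.* By Lemma 3.1(a), we may discard the constant summands and assume $P(*)=P'(*)=0$. Let $C$ be the cofibre.

The $k$-fold iterate of $\kappa$ is the family $z\mapsto t_k\wedge\dots\wedge t_1\wedge z$. It factors through the collapse $(S^1)^k\to S^k$. Hence $\Gamma C(B,Z)\to\Gamma C(\sigma^k(B,Z))$ factors through the canonical map to $\lim_B\Omega^kC(\Sigma^kZ_b)$. The colimit of the latter spectra is $\lim_B\partial C(Z_b)=0$.

So every homotopy class of $\Gamma C$, at every object, is killed by an iterate of $\kappa$. This means $(\Gamma C)^\sigma=0$. Since $\tau_{\ge0}$ commutes with filtered colimits, Lemma 3.1(b) applies. ∎

**Lemma 3.3.** *Let $N\to N'$ be a map of functors from $\mathcal X_*$ to spaces which is objectwise an integral homology isomorphism. Then $\Sigma^\infty_+\Gamma N\to\Sigma^\infty_+\Gamma N'$ is a local equivalence.*

*Proof.* Fix $G=\Phi\widetilde H$. For a finite spectrum $V$ with dual $V^\vee$, put $\widehat\Phi(V)=\Phi(V^\vee)$. Extend $\widehat\Phi$ to $\mathrm{Sp}=\mathrm{Ind}(\mathrm{Sp}^\omega)$ by sending filtered colimits to limits.

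For any space $X$ and any $W:X\to\mathcal X_*$, set
$$N_{X,W}(Z)=\operatorname*{colim}_{x\in X}\mathrm{Map}_*(W_x,Z).$$
We have an equivalence
$$\operatorname{nat}(\Sigma^\infty_+\Gamma N_{X,W},G)\simeq\widehat\Phi\Big(\operatorname*{colim}_{x\in X}(\Sigma^\infty W_x)^\vee\Big),\tag{5}$$
natural in the space $X$ over the maximal subgroupoid $\mathcal X_*^\simeq$. Indeed, for finite $X$ the functor $\Gamma N_{X,W}$ is corepresented by $(X,W)$, by (2), so (5) is the Yoneda lemma. A general $X$ is a filtered colimit of finite spaces over it, and both sides send this colimit to a limit.

Let $j:\mathcal X_*^\simeq\to\mathcal X_*$ be the inclusion, and let $U=j_!j^*$ be the associated comonad. Explicitly,
$$UN(Z)=\operatorname*{colim}_{W\in\mathcal X_*^\simeq}N(W)\times\mathrm{Map}_*(W,Z).$$
This is of the form $N_{X,W}$, with $X=\operatorname{colim}_{\mathcal X_*^\simeq}N$. So (5) gives
$$\operatorname{nat}(\Sigma^\infty_+\Gamma UN,G)\simeq\widehat\Phi\Big(\operatorname*{colim}_{W\in\mathcal X_*^\simeq}\Sigma^\infty_+N(W)\wedge(\Sigma^\infty W)^\vee\Big).$$
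The right side depends only on $\Sigma^\infty_+N$. Thus the conclusion of the lemma holds for $UN\to UN'$. The formula for $U$ also shows that $UN\to UN'$ is objectwise a homology isomorphism. By induction, the conclusion holds for $U^{p+1}N\to U^{p+1}N'$ for all $p\ge0$.

The augmented simplicial object $U^{\bullet+1}N\to N$ has an extra degeneracy after applying $j^*$. For fixed $(B,Z)$, the functor $N\mapsto\Gamma N(B,Z)$ factors through $j^*$, because $B$ is an $\infty$-groupoid. Every functor preserves extra degeneracies, so $|\Gamma U^{\bullet+1}N|\simeq\Gamma N$. The same holds for $N'$. Taking realizations proves the lemma. ∎

**Lemma 3.4.** *The canonical map $\Sigma^\infty_+\mathrm{Sec}\to\tau_{\ge0}\Gamma\Sigma^\infty_+$ is a local equivalence.*

*Proof.* By Lemma 3.1(a), it suffices to treat the reduced map $\Sigma^\infty\mathrm{Sec}\to\tau_{\ge0}\widetilde H$. Put $M=\Omega^\infty\widetilde H$, so that $M^{gp}=\tau_{\ge0}\widetilde H$.

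By Freudenthal's theorem, $\Sigma^kZ_b\to\Omega^\infty\Sigma^\infty\Sigma^kZ_b$ is $(2k-1)$-connected for $k\ge2$. The base of $\sigma^k(B,Z)$ has dimension at most $\dim B+k$. So $\mathrm{Sec}\to M$ is $(k-1-\dim B)$-connected at $\sigma^k(B,Z)$. By Lemma 3.1(b),
$$\Sigma^\infty\mathrm{Sec}^r\to\Sigma^\infty M^r\tag{6}$$
is a local equivalence for every $r\ge0$.

The functor $\mathrm{Sec}^r$ is corepresented by $(*,\bigvee_rS^0)$, and constant functors are null. Hence
$$\operatorname{nat}(\Sigma^\infty\mathrm{Sec}^r,\Phi\widetilde H)\simeq\Phi(\mathbb S^{\oplus r}).$$
The coordinate inclusions $\mathrm{Sec}\to\mathrm{Sec}^r$ correspond to the projections $\mathbb S^{\oplus r}\to\mathbb S$. Since $\Phi$ is additive, (6) shows that the assembly map
$$\Sigma^\infty(J\wedge M)\to\Sigma^\infty M(J)$$
is a local equivalence for every finite pointed set $J$.

Apply this degreewise to $S^m_\bullet$ and realize. Then $\Sigma^\infty M\to\Sigma^{-m}\Sigma^\infty|M(S^m_\bullet)|$ is a local equivalence for every $m$. By (3), so is $\Sigma^\infty M\to M^{gp}$. Compose with (6) for $r=1$. ∎

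## 4. Proof of Theorem A

**Proposition 4.1.** *Let $M$ be a functor from $\mathcal X_*$ to monoids, with $\pi_0M(*)$ countable. Then*
$$(\Gamma M)^{gp}\to\tau_{\ge0}\Gamma(M^{gp})\tag{7}$$
*is a local equivalence.*

*Proof.* Let $M'(Z)\subset M(Z)$ be the submonoid consisting of the components hit by $M(*)$. For each $t\in S^1$, the pointed map $z\mapsto t\wedge z$ is nullhomotopic. It therefore carries $M(Z)$ into $M'(\Sigma Z)$.

Since $M'\subset M$ is an inclusion of components, $\kappa$ induces a map of $(B\times S^1)$-families of monoids $M(Z_b)\to M'(\Sigma Z_b)$. On each side of (7), these maps interleave the sequences defining $(-)^\sigma$ for $M'$ and for $M$. By Lemma 3.1(b), we may replace $M$ by $M'$. So assume that $\pi_0M(*)\to\pi_0M(Z)$ is always onto.

Choose points $m_1,m_2,\dots$ of $M(*)$ meeting every component infinitely often. For a monoid $Y$ under $M(*)$, let $Y_{loc}$ be the universal monoid under $Y$ in which all $m_i$ are invertible. Then $(Y_{loc})^{gp}\simeq Y^{gp}$. Put
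$$Y_{tel}=\operatorname{colim}\big(Y\xrightarrow{+m_1}Y\xrightarrow{+m_2}\cdots\big).$$
The natural map
$$Y_{tel}\to(Y_{loc})_{tel}\simeq Y_{loc}\tag{8}$$
is a homology isomorphism. This is a form of the group completion theorem [McS]. Indeed, by universal properties $\Sigma^\infty_+Y_{loc}$ is the localization of the commutative ring spectrum $\Sigma^\infty_+Y$ at the $m_i$, and the telescope computes this localization.

By our assumption, $M(Z)_{loc}$ is grouplike, so $M_{loc}=\Omega^\infty M^{gp}$. Constant sections make $\Gamma M$ a monoid under $M(*)$. Consider
$$\Gamma(M_{tel})\simeq(\Gamma M)_{tel}\longrightarrow(\Gamma M)_{loc}\longrightarrow\Gamma(M_{loc}).$$
Take $r$-th cartesian powers and apply $\Sigma^\infty_+$. The first arrow becomes an equivalence by (8). The composite becomes a local equivalence by (8) and Lemma 3.3, applied to $M_{tel}^r\to M_{loc}^r$. Hence the second arrow becomes a local equivalence for every $r$.

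The second arrow is a map of monoids. Formula (3) now shows that it induces a local equivalence on group completions. That map is (7). ∎

**Lemma 4.2.** *Let $\mathcal D$ be any functor from $\mathcal X_*$ to small stable $\infty$-categories and exact functors. Then $K^\oplus\mathcal D\to K\mathcal D$ induces an equivalence on linearizations.*

*Proof.* By Proposition 2.1, the fibre is $P=K(\mathrm{mod}\,\mathcal D)$. The map $\widetilde P(Z)\to\Omega^2\widetilde P(\Sigma^2Z)$ is adjoint to a composite
$$S^2\to\mathrm{Map}_*(Z,\Sigma^2Z)\to\mathrm{Map}\big(\mathrm{mod}\,\mathcal D(Z),\mathrm{mod}\,\mathcal D(\Sigma^2Z)\big)\to\mathrm{Map}\big(\widetilde P(Z),\widetilde P(\Sigma^2Z)\big).$$
The last arrow applies $K$ and composes with the inclusion and projection of the reduced summands. The third space is a groupoid of functors between ordinary categories, so its $\pi_2$ vanishes. The composite is therefore nullhomotopic for every $Z$, and $\partial P=0$. ∎

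**Proof of Theorem A.** On $\mathrm{Fib}$, the functor $\mathrm{Sec}$ is corepresented by $(*,*)$. Evaluation on $1$ is thus restriction along a map
$$\iota:\Sigma^\infty_+\mathrm{Sec}\to A.$$
Adding a fibrewise base point is left adjoint to the forgetful functor $u:\mathrm{Fib}_*\to\mathrm{Fib}$, and $H=\widetilde H\circ(-)_+$. Hence
$$\operatorname{nat}(Q,\Phi H)\simeq\operatorname{nat}(Qu,\Phi\widetilde H),$$
naturally in $Q:\mathrm{Fib}\to\mathrm{Sp}$. It suffices to prove that $\iota$ is a local equivalence on $\mathrm{Fib}_*$.

Write $\mathcal C_q=S_q\mathcal C$. The set $\pi_0\mathcal C_q(*)^\simeq$ is countable, since it consists of equivalence classes of finite chains of finite spectra. Both maps of simplicial functors
$$K^\oplus(\Gamma\mathcal C_\bullet)\to\tau_{\ge0}\Gamma(K^\oplus\mathcal C_\bullet)\to\tau_{\ge0}\Gamma(K\mathcal C_\bullet)=:Y_\bullet\tag{9}$$
are local equivalences in each degree. For the first, use Proposition 4.1. For the second, use Lemmas 4.2 and 3.2.

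Since $S_q$ commutes with limits, (4) identifies the realization of the left side of (9) with $\Sigma A$. Waldhausen's additivity theorem [W1] says that the Segal maps $K\mathcal C_q\to(K\mathcal C)^q$ are equivalences. The functor $\tau_{\ge0}\Gamma$ preserves products, so $Y_0=0$ and $Y_q\simeq Y_1^q$. Thus $Y_\bullet$ is the bar construction on $Y_1$, and $\Sigma Y_1\to|Y_\bullet|$ is an equivalence.

Inclusion of $1$-skeleta gives a commutative square
$$\begin{array}{ccc}
\Sigma K^\oplus(\Gamma\mathcal C)&\longrightarrow&\Sigma A\\
\downarrow&&\downarrow\\
\Sigma Y_1&\xrightarrow{\ \simeq\ }&|Y_\bullet|
\end{array}$$
whose vertical maps are local equivalences. Therefore $K^\oplus(\Gamma\mathcal C)\to A$ is a local equivalence.

The map $\iota$ factors through $K^\oplus(\Gamma\mathcal C)$. The composite
$$\Sigma^\infty_+\mathrm{Sec}\to K^\oplus(\Gamma\mathcal C)\to Y_1$$
agrees with
$$\Sigma^\infty_+\mathrm{Sec}\to\tau_{\ge0}\Gamma\Sigma^\infty_+\to\tau_{\ge0}\Gamma(K\mathcal C)=Y_1,$$
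because both are restricted from $\mathrm{Fib}$, where they classify $1$. In the latter composite, the first map is a local equivalence by Lemma 3.4. The second is one by Waldhausen's theorem and Lemma 3.2. By two-out-of-three, $\iota$ is a local equivalence.

For the last assertions, take $\Phi(V)=\tau_{\le n}(V\wedge F)$. Normalized transfers form a homotopy fibre of the resulting equivalence. ∎

## 5. Path classes: proof of Theorem B

Let $\mathcal W$ be a small pointed $\infty$-category with finite colimits, and let $\mathcal P$ be a Picard groupoid. A *determinant functor* is a functor $D:\mathcal W^\simeq\to\mathcal P$ with isomorphisms
$$D(Y_2)\cong D(Y_1)+D(Y_2/Y_1),\tag{10}$$
natural on $(S_2\mathcal W)^\simeq$. It must be *associative*: the two decompositions of a three-step filtration agree. It must be *commutative*: the two decompositions of a wedge differ by the symmetry.

Regard $\mathcal P$ as a spectrum with homotopy in degrees $0$ and $1$. Deligne's universal property, extended to Waldhausen categories in [MTW], is a natural equivalence of groupoids
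$$\mathrm{Map}(K(\mathcal W),\mathcal P)\simeq\mathrm{Det}(\mathcal W,\mathcal P).\tag{11}$$
We recall why it holds in this form. Monoidal functors from the fundamental groupoid of $\Omega^\infty K(\mathcal W)$ to $\mathcal P$ are pointed maps $|(S_\bullet\mathcal W)^\simeq|\to B\mathcal P$. Since $B\mathcal P$ is a connected $2$-type, these are functors $D$ with associative isomorphisms (10). The obstruction to being symmetric is a biadditive pairing $K_0\times K_0\to\pi_1\mathcal P$. Its vanishing on generators is the commutativity axiom.

By (11), $1$-coherent transfers are the same as determinant functors from $\Gamma\mathcal R(B,Z)$ to $\Pi(B,Z)$, natural in $(B,Z)$. We now identify these with refined transfers without the datum (I).

Let $\lambda:\mathrm{Ex}_q\to\mathrm{Fib}$ take a chain to its last term. An object of the comma category $\lambda\downarrow(B,Z)$ consists of a chain $E_\bullet$ over some $B'$, a map $f:B\to B'$, and a map $f^*E_q\to Z$. The objects for which $f$ and $f^*E_0\to Z$ are equivalences form the $\infty$-groupoid $\Gamma(S_q\mathcal R)^\simeq(B,Z)$. Its inclusion has the left adjoint
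$$E_\bullet\longmapsto f^*E_\bullet\cup_{f^*E_0}Z,$$
so it induces an equivalence of classifying spaces.

Thus $\Gamma(S_q\mathcal R)^\simeq$ is the left Kan extension along $\lambda$ of the constant functor $*$. Consequently
$$\lim_{\mathrm{Ex}_q}\Pi\circ\lambda\simeq\mathrm{Nat}\big(\Gamma(S_q\mathcal R)^\simeq,\Pi\big).\tag{12}$$

For $q=1$, this identifies the data $T$ and (II) with a natural family of functors $D$. The correspondence is
$$g_*T(E_0,E_1)\cong D(E_1\cup_{E_0}Z)\qquad\text{for }g:E_1\to Z.$$

For $q=2$, put $Y_i=E_i\cup_{E_0}Z$. The pairs $(E_0,E_2)$, $(E_0,E_1)$ and $(E_1,E_2)$ correspond to $Y_2$, $Y_1$ and $Y_2/Y_1$. So (12) identifies the data (III) with natural isomorphisms (10).

The two associativity axioms correspond under this identification. A pushout $E_1\cup_{E_0}E_2$ becomes the wedge $Y_1\vee Y_2$, and every wedge arises this way. So the permutation axiom corresponds to commutativity. The same equivalences identify families $\Lambda$ commuting with (II) and (III) with natural isomorphisms of determinant functors.

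Finally, $T(\varnothing,*)$ corresponds to $D(S^0)$, so (I) is a normalization. The groupoid of refined transfers and families $\Lambda$ is therefore the space of normalized $1$-coherent transfers. It is contractible by Theorem A. ∎

**Remark.** The permutation axiom cannot be omitted. Take $F=\mathbb S$ and $e=1$. Alter (III) by the loop
$$\eta\cdot\chi(E_1,E_0)\cdot[T(E_1,E_2)]\in\pi_1H(B,E_2),$$
where $\eta$ is the Hopf class and $\chi$ is the relative Euler characteristic of the fibres. This expression is natural and biadditive, so compatibility with (II) and associativity are preserved.

For $E=\{a\}\sqcup\{b\}$ over a point, the two path classes in the permutation axiom change by $\eta[b]$ and $\eta[a]$. These differ. The altered structure violates the axiom, so no $\Lambda$ relates it to the original.

## 6. Homotopy classes: proofs of Theorem C and Corollary D

**Proof of Theorem C.** For a retractive space $E\to Y\xrightarrow{r}E$ in $\Gamma\mathcal R(B,E)$, put
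$$d(Y)=r_*t(Y)-t(E)\in\pi_0H_F(B,E).$$
Applying (1) to $Y/Y'=Y\cup_{Y'}E$ gives $d(Y/Y')=d(Y)-d(Y')$. Applying it to $Y\cup_EE'$, for a map $g:E\to E'$, gives $d(Y\cup_EE')=g_*d(Y)$. Also, $d$ respects equivalences and base change.

So $d$ is a natural homomorphism $\pi_0A\to\pi_0H_F$. It determines $t$, because (1) gives $d(E\sqcup E)=t(E)$. In particular $d(1)=e$.

Since $A$ is connective, natural homomorphisms $\pi_0A\to\pi_0H_F$ are the same as $0$-coherent transfers. By Theorem A, $d$ is determined by $e$. The transfer $t_{BG}$ is natural, additive and normalized ([KW, §3], [MaS, Chapter 15]). Hence $e_*t_{BG}$ satisfies the same hypotheses as $t$, with the same value $e$, and the two agree. ∎

**Proof of Corollary D.** We construct a fibrewise refinement of $\tau$. Write $\pi^s$ for stable cohomotopy in degree $s$.

Fix $p:E\to B$, and let $V$ be the parametrized spectrum $b\mapsto(\Sigma^\infty_+E_b)^\vee$. Writing $b_!$ for left Kan extension from the point $b$, we have $V\simeq\operatorname{colim}_{b\in B}b_!V_b$. This is a finite colimit, so $V$ lies in the Spanier–Whitehead category of finite retractive spaces over $B$.

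For finite $W$ and $f:W\to B$, composition with $\tau(f^*p)$ gives a map
$$\tau_W^*:\pi^s(W\times_BE)\to\pi^s(W),$$
natural in $W$ over $B$. If $W$ is retractive over $B$, it restricts to a map $\pi^s(W\times_BE,E)\to\pi^s(W,B)$. In terms of parametrized spectra, this is a map
$$[\Sigma^{-s}\Sigma_B^\infty W,V]_B\to[\Sigma^{-s}\Sigma_B^\infty W,\mathbb S_B]_B.\tag{13}$$

These maps commute with suspension. Indeed, pullback along $W\times S^1\to\Sigma_BW$ is injective on the relative groups. It takes the suspension of a class $v$ to $v\times x$, where $x\in\pi^1(S^1)$ is the generator. The product formula gives $\tau^*_{W\times S^1}(v\times x)=\tau_W^*(v)\times x$.

By the Yoneda lemma in the Spanier–Whitehead category, (13) is composition with a unique class $V\to\mathbb S_B$. By duality, this is a class $t(E)\in\pi_0H(B,E)$. It is characterized by
$$\tau_W^*(v)=\langle v,f^*t(E)\rangle\tag{14}$$
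for all finite $W\to B$ and all $v\in\pi^*(W\times_BE)$.

This characterization shows that $t$ inherits naturality, additivity and normalization from $\tau$. By Theorem C, $t=t_{BG}$. Formula (14) then shows that $\tau(p)$ and the Becker–Gottlieb transfer $\tau_{BG}(p)$ induce the same map on stable cohomotopy, for every $p$.

Choose a finite pointed complex $X$ and a stable duality map $v:E_+\wedge X\to S^s$. Applying the last conclusion to $p\times\mathrm{id}_X$ gives
$$v\circ(\tau(p)\wedge1)=v\circ(\tau_{BG}(p)\wedge1).$$
By duality, $\tau(p)=\tau_{BG}(p)$.

Finally, [LMN] exhibits a fibration over $S^1$ with finite fibre, and a finite covering of its total space, for which $\tau_{BG}$ does not respect composition. These maps and their composite are fibrations in our sense, which proves the last assertion. ∎
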